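\documentclass{article}
\usepackage{geometry,mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\rate}{\mathfrak r}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dn}[2]{\|#1\|_{\D^{#2}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
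\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{$L^2$ convergence rates for the sine-Gordon wave dynamics up to $6\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove exponential $L^2$ convergence to equilibrium for the stochastic damped
sine-Gordon wave equation in two dimensions, uniformly in the lattice spacing, for all
$\beta^2<6\pi$. Earlier estimates stop at $4\pi$, and $6\pi$ is the expected critical
value of the wave dynamics. The coupling $\lambda$ is arbitrary, and large volumes affect the
rate only through the Poincar\'e constant of the Gibbs measure. For
$|\lambda|\le\lambda_0m^2$ we show that the rate at mass $m$ and damping $\gamma$ is
comparable to $m^2\gamma/(m+\gamma)^2$, uniformly in the volume. The bounds pass to every
continuum limit. The proof reduces hypocoercivity to an estimate on linear observables
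under tilted measures. We verify this estimate by transporting the dynamics to Gaussian
space, where the interaction, integrated along the free wave flow, is H\"older continuous in
time with exponent above $1/2$.
\end{abstract}

\section{Introduction}

The massive sine-Gordon measure is the Euclidean field theory in two dimensions with mass
$m>0$ and interaction $\lambda\,{:}\cos(\beta u){:}$. Together with a white noise velocity, it is
formally invariant under the stochastic damped wave equation~\cite{RSS}
\begin{equation}\label{eq:spde}
\partial_{tt}u+\gamma\partial_tu+(m^2-\Delta)u
=\lambda\beta\,{:}\sin(\beta u){:}+\sqrt{2\gamma}\,\xi ,
\end{equation}
where $\gamma>0$ and $\xi$ is space-time white noise. The overdamped version
of~\eqref{eq:spde} relaxes in $L^2$ at a rate equal to the Poincar\'e constant $\sigma$ of the
measure. This constant stays positive in the continuum limit for $\beta^2<6\pi$ by Bauerschmidt and
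Bodineau~\cite{BB}, and for $\beta^2<8\pi$ by Radu~\cite{Radu}.

In~\eqref{eq:spde} only the velocity is damped, so relaxation is a question of
hypocoercivity~\cite{HN,Villani}. For convex potentials, Cao, Lu, and Wang~\cite{CLW} showed
that a suitable damping gives a rate of order $\sqrt\sigma$, which is the best possible
order~\cite{EL1}. Two recent papers treat the singular, non-convex
equation~\eqref{eq:spde}. Barashkov, Di Ges\`u, and Laarne~\cite{BDL} combine a log-Sobolev
inequality with tail bounds for the lowest eigenvalue of the Hessian. They obtain $L^2$ decay
on the lattice for $\beta^2<4\pi$, uniformly in the spacing, and in the continuum for
$\beta^2<2\pi$. Li and Lu~\cite{LL} use the Polchinski flow to obtain entropy decay at a rate
of order $m$ for $\beta^2<4\pi$ and weak coupling, uniformly in the spacing and the volume.
They list the extension to $\beta^2\ge4\pi$ as open.

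Both criteria concern the size of the interaction at a fixed time, and for such
information $4\pi$ is a natural barrier. Under the free field, the variance of the force
${:}\sin(\beta u){:}$ against a test function contains the integral of $|x|^{-\beta^2/2\pi}$
near the origin of $\R^2$, which diverges for $\beta^2\ge4\pi$. If the force is also averaged in
time along free waves, the integral is taken over $\R^3$ and converges for $\beta^2<6\pi$.
Zine~\cite{Zine} identified $6\pi$ as the critical threshold of~\eqref{eq:spde}. Solutions have
been constructed for $\beta^2<2\pi$ in~\cite{ORSW}, and up to about $2.046\pi$
in~\cite{Zine}.

In this paper we use the oscillation of the force in time to prove hypocoercivity in the
whole range $\beta^2<6\pi$.

\subsection{Setting and main results}

Let $\Lambda=\delta\Z^2/L\Z^2$ with $L/\delta\in\N$. We write
$\int f\diff x=\delta^2\sum_xf(x)$ and $\be_x=\delta^{-2}\mathbf 1_{\{x\}}$. Gradients, Gaussian
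measures, and Brownian motions on $\R^\Lambda$ refer to the inner product
$\ip fg=\int fg\diff x$. Its norm, and the Hilbert--Schmidt norm of tensors, are denoted by
$|\cdot|$. With $A=m^2-\Delta$ and $\Delta$ the lattice Laplacian, set
\[
U(u)=\tfrac12\ip u{Au}+V(u),\qquad
V(u)=\lambda\,e^{\beta^2\ip{\be_0}{A^{-1}\be_0}/2}\int\cos(\beta u)\diff x .
\]
Let $\mu\propto e^{-U}\diff u$, and let $\kappa$ be the standard Gaussian measure in the velocity
$v$. The lattice version of~\eqref{eq:spde} preserves $\mu\otimes\kappa$ and has the generator
\[
\cL=\cT-\gamma\cN_v,\qquad
\cT=\ip v{\nabla_u}-\ip{\nabla U}{\nabla_v},\qquad
\cN_v=\nabla_v^*\nabla_v .
\]
We write $P_t=e^{t\cL}$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm
on phase space. Let $\sigma$ be the largest constant such that
$\sigma\Var_\mu f\le\E_\mu|\nabla f|^2$ for all $f$. The \emph{relaxation rate} $\rate$ is the
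largest constant such that
\begin{equation}\label{eq:rate}
\|P_tF-\E F\|\le e^{\pi/2-\rate t}\,\|F-\E F\|
\qquad\text{for all }F\in L^2(\mu\otimes\kappa),\ t\ge0 .
\end{equation}

\begin{theorem}[Relaxation rate]\label{thm:main}
Let $0<\beta^2<6\pi$, $m,L,\gamma>0$, and $\lambda\in\R$, and set
\[
R=m+m\bigl(|\lambda|/m^2\bigr)^{4\pi/(8\pi-\beta^2)} .
\]
There is a constant $C$, depending only on $\beta$ and $\min\{mL,1\}$, such that for every $\delta$
\begin{equation}\label{eq:main}
\frac{\sigma\gamma}{C(R+\gamma)^2}\le\rate\le C\min\Bigl\{\gamma,\frac\sigma\gamma\Bigr\}.
\end{equation}
Moreover, there is $\lambda_0=\lambda_0(\beta)>0$ such that, if $mL\ge1$ and
$|\lambda|\le\lambda_0m^2$, then $m^2/2\le\sigma\le2m^2$ and
\begin{equation}\label{eq:sharp}
C^{-1}\frac{m^2\gamma}{(m+\gamma)^2}\le\rate\le C\frac{m^2\gamma}{(m+\gamma)^2}.
\end{equation}
\end{theorem}

\begin{remark}
The lower bound has the same form as that of~\cite[Theorem~1.1]{BDL}. Apart from the larger
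range of $\beta$, the constant $R$ is explicit and does not involve a log-Sobolev constant.
For $\gamma\ge R$ the two sides of~\eqref{eq:main} agree, so that $\rate\simeq\sigma/\gamma$ at every
coupling. At weak coupling, the choice $\gamma=m$ gives $\rate\simeq m\simeq\sqrt\sigma$. Thus the
square-root acceleration holds for all $\beta^2<6\pi$, uniformly in the spacing and the volume.
\end{remark}

For the continuum limit, fix $\beta,m,L,\lambda,\gamma$, and fix $\sigma_*>0$ such that
$\sigma\ge\sigma_*$ for all small $\delta$. Such a constant exists by~\cite[Theorem~1.6]{BB}. Let
$(u_\delta(t))_{t\in\R}$ be the position component of the stationary lattice dynamics, extended to
the torus $\mathbb T_L^2$ as a trigonometric polynomial.

\begin{corollary}[Continuum limits]\label{cor:cont}
Let $0<\beta^2<6\pi$ and $\rate_*=\sigma_*\gamma/(C(R+\gamma)^2)$. The processes $u_\delta$ are tight in
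$C(\R;H^{-2}(\mathbb T_L^2))$ as $\delta\to0$. Every limit point $u$ is stationary and satisfies
\[
|\Cov(\Phi,\Psi)|\le e^{\pi/2-\rate_*t}(\Var\Phi\,\Var\Psi)^{1/2}
\]
for all square integrable functionals $\Phi$ of $(u(s))_{s\le0}$ and $\Psi$ of $(u(s))_{s\ge t}$.
If $\beta^2<2\pi$, $L\ge1$, and $\lambda>0$, then the semigroup of~\eqref{eq:spde}
satisfies~\eqref{eq:rate} with the rate $\rate_*$.
\end{corollary}

Theorem~\ref{thm:main} rests on a general criterion. To state it, let $A$ be any positive
definite operator on a finite-dimensional Euclidean space, and let $V$ be smooth and bounded with
bounded derivatives. For $s>0$ and a vector $y$, define
\[
\mu_{s,y}(\diff u)\propto e^{-s|u|^2/2+\ip yu}\mu(\diff u),\qquad
\cT_{s,y}=\cT+\ip{y-su}{\nabla_v},\qquad K_s=(A+s)^{-1}.
\]
Thus $\cT_{s,y}$ generates the Hamiltonian flow that preserves $\mu_{s,y}\otimes\kappa$. We write
$\Sigma_{s,y}$ for the covariance of $\mu_{s,y}$, and $\|F\|_\pm=\|(1+\cN_v)^{\pm1/2}F\|$.

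\begin{assumption}\label{ass}
There are $R>0$ and a non-increasing function $\varepsilon_s\ge0$ with
$\varepsilon_{R^2}+\int_{R^2}^\infty\varepsilon_s\diff s/s\le\varepsilon_*$ such that, for all
$s\ge R^2$, all $y$, and all $F\in C_c^\infty$,
\begin{gather}
(1-\varepsilon_s)K_s\le\Sigma_{s,y}\le(1+\varepsilon_s)K_s,\label{eq:A1}\\
|\Cov(F,u)-K_s\E\nabla_uF|\le\varepsilon_ss^{-1/2}
\bigl(\|F-\E F\|_++s^{-1/2}\|\cT_{s,y}F\|_-\bigr).\label{eq:A2}
\end{gather}
The expectations and norms in~\eqref{eq:A2} are taken under $\mu_{s,y}\otimes\kappa$.
\end{assumption}

By integration by parts, the left-hand side of~\eqref{eq:A2} equals $|K_s\Cov(F,\nabla V)|$.
The term $\cT_{s,y}F$ is what allows the force to have a large variance: the force only needs
to be weakly correlated with observables that vary slowly along the flow.

\begin{theorem}[Hypocoercivity criterion]\label{thm:criterion}
There are universal constants $\varepsilon_*,c>0$ such that Assumption~\ref{ass} implies
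$\rate\ge c\min\{\sigma,R^2\}\,\gamma/(R+\gamma)^2$.
\end{theorem}

After a translation and a change of scale, each tilted sine-Gordon measure with large $s$ is
a weakly coupled model of unit mass in an arbitrary background $\varphi$. Our main estimate
concerns these models.

\begin{theorem}[Estimates in a background field]\label{thm:tilt}
Let $0<\beta^2<6\pi$. There are $\lambda_0,C>0$, depending only on $\beta$, with the following
property. Let $m=1$, $L\ge1$, $|\lambda|\le\lambda_0$, and let $\delta$ and $\varphi\in\R^\Lambda$ be
arbitrary. Let $\nu\propto\exp(-\frac12\ip u{Au}-V(\varphi+u))\diff u$, and let $\cT_\nu$ be the
corresponding Hamiltonian generator. Then $\nu$ has Poincar\'e constant at least $1/2$, and
\begin{gather}
(1-C|\lambda|)A^{-1}\le\Cov_\nu(u)\le(1+C|\lambda|)A^{-1},\label{eq:T1}\\
|\Cov(F,u)-A^{-1}\E\nabla_uF|\le C|\lambda|^{1/2}\bigl(\|F-\E F\|_++\|\cT_\nu F\|_-\bigr)
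\label{eq:T2}
\end{gather}
under $\nu\otimes\kappa$, for all $F\in C_c^\infty$.
\end{theorem}

Theorems~\ref{thm:criterion} and~\ref{thm:tilt} are proved in Sections~\ref{sec:generic}
and~\ref{sec:sg}. Section~\ref{sec:end} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:cont}.

\subsection{Discussion}

Several tools are taken from earlier work. The measures $\mu_{s,y}$ are those of Eldan's stochastic
localization~\cite{Eldan}. They were used for field theories in~\cite{BD}, and the idea of
proving hypocoercivity scale by scale appears in~\cite{LL}. Resolvent approaches to
hypocoercivity were developed in~\cite{BFLS,EL2}, and like~\cite{EL2} we conclude with a theorem of
Wei~\cite{Wei}. In Section~\ref{sec:sg} we use the charge expansion of~\cite{BK,BB} and the
transport map of Kim and Milman~\cite{KM}, which Shenfeld~\cite{Shenfeld} applied to the sine-Gordon
measure. The analysis of a singular generator in Gaussian Sobolev spaces is in the spirit
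of~\cite{GP}. The use of time averaging with Young integration follows~\cite{CG}, and the a priori bound in
Lemma~\ref{lem:sew} adapts the method of unbounded rough drivers~\cite{BG,DGHT}. The new
ingredients are Theorem~\ref{thm:criterion} and the averaging estimate of
Proposition~\ref{prop:young}.

Some questions remain open. We expect $\rate\to0$ as $\delta\to0$ when
$6\pi\le\beta^2<8\pi$ and $\lambda\ne0$, even though $\sigma$ stays positive, but we do not prove
this. For $\beta^2\ge2\pi$ we do not show that the limit in Corollary~\ref{cor:cont} is unique or that it
solves~\eqref{eq:spde}. Our estimates are in $L^2$, so they do not contain the entropy bound
of~\cite{LL}.

Finally, we do not treat the quartic models of~\cite{BDL}, for which~\eqref{eq:A1} should fail in large
backgrounds. We only note that the scaling of Section~\ref{sec:end} also applies to $\Phi^4_2$.
Combined with~\cite[Theorem~1.1]{BDL} at unit mass, it gives a rate of order at least $m$ for
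$\gamma=m$ and each small fixed value of $\lambda/m^2$, uniformly in $L\ge1/m$.

\section{A general estimate on the convergence rate}\label{sec:generic}

In this section we prove Theorem~\ref{thm:criterion}. Implicit constants are universal, and
$\varepsilon_*\le1/2$. The main step is a static inequality.

\begin{proposition}\label{prop:static}
If $\varepsilon_*$ is small enough, then Assumption~\ref{ass} implies, for all real $F\in C_c^\infty$,
\[
\Var F\lesssim(1+R^2/\sigma)\,\cD,\qquad\text{where }\cD=R^{-2}\|\cT F\|_-^2+\|\nabla_vF\|^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: velocity moments.} Define the scalar, vector, and matrix functions
\[
f=\int F\diff\kappa,\qquad w=\int v\,\cT F\diff\kappa,\qquad G=\int(v\otimes v-1)F\diff\kappa
\]
of $u$. The Hermite expansion in $v$ gives
\begin{equation}\label{eq:hermite}
\|F-f\|^2\le\cD,\qquad\|w\|^2\le2R^2\cD,\qquad\|G\|^2\le\cD .
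\end{equation}
Gaussian integration by parts in $v$ gives, in an orthonormal basis,
\begin{equation}\label{eq:gradf}
\nabla f=w+\nabla^*G,\qquad(\nabla^*G)_i=\sum_j(\partial_jU-\partial_j)G_{ij}.
\end{equation}

\emph{Step 2: localization.} Let $(u,v)\sim\mu\otimes\kappa$, let $B$ be an independent Brownian motion,
and set $Y_s=su+B_s$. Write $\E_s$ for expectation given $(Y_r)_{r\le s}$. We recall the standard
facts about this process. The conditional law of $u$ is $\mu_{s,Y_s}$, with covariance
$\Sigma_s=\Sigma_{s,Y_s}$. For a function $g(u)$, the martingale $g_s=\E_sg$ is a smooth function of $Y_s$
with gradient $\Cov_s(g,u)$. It satisfies $\diff g_s=\ip{\nabla g_s}{\diff W_s}$ for a Brownian motion $W$, so that
\begin{equation}\label{eq:ito}
\E\Var_{s}g=\int_{s}^\infty\E|\nabla g_r|^2\diff r .
\end{equation}
The density of $Y_s$ is $e^{-\Theta_s}$ with $\nabla^2\Theta_s=s^{-1}-\Sigma_s$.

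Put $h_s=\nabla f_s$, $H_s=\nabla^2f_s$, and
$\cV=\E\Var_{R^2}f=\int_{R^2}^\infty\E|h_s|^2\diff s$. Since
$\cT_{s,Y_s}F=\cT F+\ip{B_s}{\nabla_vF}$, the average of $\|\cT_{s,Y_s}F\|_-^2$ is at most
$2\|\cT F\|_-^2+2s\|\nabla_vF\|^2$. Thus~\eqref{eq:A2} and~\eqref{eq:gradf} give, for $s\ge R^2$,
\begin{equation}\label{eq:defect}
h_s=d_s+K_s\E_s(w+\nabla^*G),\qquad\E|d_s|^2\lesssim\varepsilon_s^2s^{-1}(\cV+\cD).
\end{equation}
For a vector field $\Phi$, integration by parts in $u$ and then in $B_s$ yields
\begin{equation}\label{eq:ibp}
\E\ip{\Phi(Y_s)}{\nabla^*G}=s\,\E\ip{\nabla\Phi(Y_s)}{G}=\E\ip{\Phi(Y_s)}{GB_s}.
\end{equation}

\emph{Step 3: second derivatives.} We claim that
\begin{equation}\label{eq:second}
\int_{R^2}^\infty\E|K_s^{-1/2}H_s|^2\diff s\lesssim\cV .
\end{equation}
Let $\theta_s=\E|K_s^{-1/2}h_s|^2$. The Cauchy--Schwarz inequality gives
$\ip{h_s}{\Sigma_s^{-1}h_s}\le\Var_sf$, so $\theta_s\le2\cV$ by~\eqref{eq:A1}. By It\^o's formula,
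$\diff h_s=H_s\diff W_s-\Sigma_sh_s\diff s$, and therefore
\[
\theta_s'=\E|h_s|^2-2\E\ip{K_s^{-1}h_s}{\Sigma_sh_s}+\E|K_s^{-1/2}H_s|^2 .
\]
By~\eqref{eq:A1} and $K_s\le1/s$, we have
$\ip{K_s^{-1}h_s}{\Sigma_sh_s}\le|h_s|^2+\varepsilon_ss^{-1}|K_s^{-1/2}h_s|^2$. Integrating in $s$
proves~\eqref{eq:second}.

\emph{Step 4: small scales.} Pair~\eqref{eq:defect} with $h_s$, apply~\eqref{eq:ibp} with
$\Phi=K_sh_s$, and insert $1=AK_s+sK_s$. With $G_s=\E_sG$ this gives
\[
\cV=\int_{R^2}^\infty\E\Bigl[\ip{h_s}{d_s}+\ip{K_sh_s}{w}
+s\ip{K_sH_s}{G_sAK_s}+s\ip{K_sH_s}{sG_sK_s}\Bigr]\diff s .
\]
The first term contributes $O(\varepsilon_*)(\cV+\cD)$ and the second at most $\sqrt\cV\,\|w\|/R$. The third
integrand is at most $|K_s^{-1/2}H_s|\,|G_sAK_s^{3/2}|$, because $H_s$ is symmetric. Since
$\int_0^\infty A^2K_s^3\diff s=1/2$, it contributes $O(\sqrt\cV\,\|G\|)$ by~\eqref{eq:second}.

In the fourth term we integrate by parts in $Y_s$. Its expectation becomes
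$\E\ip{sK_sh_s}{\nabla_{\Theta}^*\tilde G_s}$, where $\tilde G_s=sG_sK_s$ and $\nabla_\Theta^*$ is the adjoint of the gradient under
$e^{-\Theta_s}$. The commutation relation $[\partial_i,\partial_j^*]=\partial_{ij}\Theta_s$ gives
\[
\E|\nabla_\Theta^*\tilde G_s|^2\le\E|\nabla\tilde G_s|^2+\E\tr\bigl(\tilde G_s(s^{-1}-\Sigma_s)\tilde G_s^\top\bigr).
\]
By~\eqref{eq:A1}, $s^{-1}-\Sigma_s\le s^{-1}(AK_s+\varepsilon_s)$. Hence
\[
\E|\nabla_\Theta^*\tilde G_s|^2\le\E|\nabla G_s|^2+\E\tr\bigl(G(sAK_s^3+\varepsilon_s/s)G^\top\bigr).
\]
By~\eqref{eq:ito} and $\int_0^\infty sAK_s^3\diff s=1/2$, the integral of this over $s\ge R^2$ is at most
$2\|G\|^2$. So the fourth term also contributes $O(\sqrt\cV\,\|G\|)$. In total,
$\cV\lesssim\varepsilon_*(\cV+\cD)+\sqrt{\cV\cD}$, and $\cV\lesssim\cD$ for small $\varepsilon_*$.

\emph{Step 5: large scales.} Let $s=R^2$. By~\eqref{eq:ibp}, $\E|\E_s\nabla^*G|^2\le s\|G\|^2$.
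Hence~\eqref{eq:hermite} and~\eqref{eq:defect} give $\E|h_s|^2\lesssim\cD/s$. Applying the Poincar\'e
inequalities of $u$ and of $B_s$ to a function of $su+B_s$, we find
\[
\Var f_s\le(s^2/\sigma+s)\,\E|h_s|^2\lesssim(1+R^2/\sigma)\cD .
\]
The claim follows from $\Var F=\|F-f\|^2+\cV+\Var f_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Wei's theorem~\cite[Theorem~1.3]{Wei} states that a contraction semigroup on a Hilbert space
satisfies $\|e^{t\cL}\|\le e^{\pi/2-t\psi}$, where $\psi$ is the infimum of $\|(\cL-i\omega)F\|$ over
$\omega\in\R$ and unit vectors $F$ in the domain. We apply it to centred functions. Since
$C_c^\infty$ is a core for $\cL$~\cite[Section~5.2]{HN}, we may take $F\in C_c^\infty+\mathbb C$. Let
$\|F\|=1$, $\E F=0$, and $\epsilon=\|(\cL-i\omega)F\|$. We may assume $\epsilon\le\gamma/4$, as
the required bound is otherwise trivial.

Pairing with $F$ gives $\gamma\|\nabla_vF\|^2\le\epsilon$. Let $SF(u,v)=F(u,-v)$. The operator $S\cL$ is
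symmetric, so $(SF,\cL F)$ is real and $|\omega|\,|(SF,F)|\le\epsilon$. The odd part of $F$ has norm at
most $\|\nabla_vF\|$, so $(SF,F)\ge1-2\epsilon/\gamma\ge1/2$. Hence $|\omega|\le2\epsilon$ and
\[
\|\cT F\|_-\le3\epsilon+\gamma\|\nabla_vF\|\le3\epsilon+\sqrt{\gamma\epsilon}.
\]
Proposition~\ref{prop:static}, applied to the real and imaginary parts of $F$, now gives
$\min\{\sigma,R^2\}\lesssim(\gamma+R^2/\gamma)\,\epsilon$.
\end{proof}

\section{The sine-Gordon model}\label{sec:sg}

In this section we prove Theorem~\ref{thm:tilt}. Thus $m=1$, $L\ge1$, and $|\lambda|$ is small.
Implicit constants depend only on $\beta$ and on the indicated subscripts.

If $\delta>1$, then $\ip{\be_0}{A^{-1}\be_0}\le1$ and $\|\nabla^2V\|_\op\lesssim|\lambda|$. The
Brascamp--Lieb and Cram\'er--Rao inequalities give the Poincar\'e inequality and~\eqref{eq:T1}.
They also give $\Var\ip{\nabla V}h\lesssim\lambda^2|h|^2$, which implies~\eqref{eq:T2}. From now on we
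assume $\delta\le1$.

\subsection{The renormalized potential}

Fix $\alpha\in(1,3/2)$ with $\alpha\ge\beta^2/4\pi$, and put $\varkappa=1-\alpha/2$. For $r>0$ we write
\[
Q_r=e^{-rA/2},\quad\Gamma_r=\int_0^rQ_t^2\diff t,\quad\hat r=1-e^{-r},\quad
\mathsf l_r=\log(e/\hat r),\quad\eta_r=|\lambda|\hat r^{-\alpha/2}e^{-r/4}.
\]
We identify translation-invariant operators with their kernels. The renormalized potential and
the running coupling are
\[
V_r(\phi)=-\log\E_{\xi\sim N(0,\Gamma_r)}e^{-V(\phi+\xi)},\qquad
\lambda_r=\lambda e^{\beta^2(\Gamma_\infty-\Gamma_r)(0)/2}.
\]
By~\eqref{eq:diag}, $(\Gamma_\infty-\Gamma_r)(0)\le\mathsf l_r/4\pi+O(1)$, so
$|\lambda_r|\lesssim|\lambda|\hat r^{-\alpha/2}$. The next lemma is a version of the estimates
in~\cite[Section~3]{BB}. Appendix~\ref{app:charge} gives a proof in the form that we need.

\begin{lemma}[Charge expansion]\label{lem:charge}
There are translation-invariant finite signed measures $\pi_{n,r}$ on configurations
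$\rho=\sum_{l=1}^n\pm\be_{x_l}$ of $n$ charges such that
\[
V_r(\phi)=\sum_{n\ge1}\int e^{i\beta\ip\rho\phi}\pi_{n,r}(\diff\rho).
\]
The term $n=1$ is $\lambda_r\int\cos(\beta\phi)\diff x$. The total masses decay geometrically in $n$, and
\[
a_n(r):=\int|(Q_{r/2}\rho)(0)|\,|\pi_{n,r}|(\diff\rho)\le(C|\lambda|\hat r^\varkappa)^n\,\hat r^{-1}e^{-r/4}.
\]
\end{lemma}

In particular $\sum_nn^ja_n(r)\lesssim_j\eta_r$ for all $j$. The kernel of $Q_{r/2}\nabla^2V_r(\phi)$ is
\begin{equation}\label{eq:kernel}
-\beta^2\sum_n\int(Q_{r/2}\rho)(x)\,\rho(y)\,e^{i\beta\ip\rho\phi}\pi_{n,r}(\diff\rho).
\end{equation}
Its $n$th term is dominated by a function of $x-y$ with integral at most $\beta^2na_n(r)$. Hence,
uniformly in $\phi$,
\begin{gather}
\|Q_{r/2}\nabla V_r(\phi)\|_{L^\infty}+\|Q_{r/2}\nabla^2V_r(\phi)\|_\op\lesssim\eta_r,\label{eq:V1}\\
\bigl\|Q_{r/2}\bigl(\nabla^2V_r(\phi)+\beta^2\lambda_r\cos(\beta\phi)\bigr)\bigr\|_\op
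\lesssim|\lambda|\hat r^\varkappa\eta_r .\label{eq:V2}
\end{gather}

This already gives~\eqref{eq:T1}. Under the measure defining $V_r(\phi)$, the mean of $\phi+\xi$ is
$\phi-\Gamma_r\nabla V_r(\phi)$. The variance decomposition along the Polchinski flow
(\cite[Section~2.2]{BB} with $\Phi(x)=x^2$) therefore reads
\[
\Var_\nu\ip uh=\int_0^\infty\E\,|Q_rh-Q_r\nabla^2V_r\,\Gamma_rh|^2\diff r,
\]
where the argument of $\nabla^2V_r$ is distributed according to the renormalized measure. We have
$\int|Q_rh|^2\diff r=|A^{-1/2}h|^2$ and $\Gamma_r^2\le\hat rA^{-1}$. Since
$\int\eta_r^2\hat r\diff r\lesssim\lambda^2$, the bound~\eqref{eq:V1} and the triangle inequality
prove~\eqref{eq:T1}.

\subsection{Transport to the free field}

Following~\cite{KM,Shenfeld}, consider the flow
\[
\partial_r\psi_r=\tfrac12Q_r\nabla V_r(\phi_r),\qquad\phi_r=\varphi+Q_r\psi_r,\qquad\psi_0=u .
\]
By~\eqref{eq:V1} and $\int_0^r\eta_t\diff t\lesssim|\lambda|\hat r^\varkappa$, the limit
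$\zeta=\psi_\infty$ exists and $u\mapsto\zeta$ is a diffeomorphism. The Jacobians
$J_r=\partial\psi_r/\partial u$ satisfy
\begin{equation}\label{eq:J}
\partial_rJ_r=\tfrac12Q_r\nabla^2V_r(\phi_r)Q_rJ_r,\qquad
\|J_r^{\pm1}-1\|_\op\lesssim|\lambda|\hat r^\varkappa .
\end{equation}
The function $e^{-V_r(\varphi+Q_r\psi)}$ of $\psi$ evolves by the Ornstein--Uhlenbeck semigroup of
$N(0,A^{-1})$. As a density with respect to this Gaussian measure, it thus solves the continuity equation
of the flow, and it converges to a constant. So $\zeta\sim N(0,A^{-1})$ when $u\sim\nu$. The
Gaussian Poincar\'e inequality and~\eqref{eq:J} give the Poincar\'e inequality for $\nu$, and also
\begin{equation}\label{eq:uzeta}
\Var\ip{u-\zeta}h\lesssim\lambda^2|h|^2 .
\end{equation}
It remains to prove~\eqref{eq:T2}.

Put $\Omega=A^{1/2}$ and $q=\Omega\zeta$. In the variables $(q,v)$, the measure $\nu\otimes\kappa$ is standard
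Gaussian. Let $\cN$ be its number operator, and let $\Dn Fj=\|(1+\cN)^{j/2}F\|$ for $j\in\R$. For integers
$j\ge0$ this norm is equivalent to $\sum_{i\le j}\|\nabla^iF\|$, and the gradient and its adjoint map
$\D^{j+1}$ to $\D^j$. The constants depend only on $j$.

Integration by parts gives
$(F,\cT_\nu G)=\E\ip{\nabla_vF}{\nabla_uG}-\E\ip{\nabla_uF}{\nabla_vG}$. Since
$\nabla_u=J_\infty^\top\Omega\nabla_q$, we obtain
\[
\cT_\nu=\cT_0+\cB,\qquad\cT_0=\ip{\Omega v}{\nabla_q}-\ip{\Omega q}{\nabla_v},\qquad
\cB=\int_0^\infty\cB_r\diff r .
\]
Here $\cT_0$ generates the free wave flow, and the skew-symmetric operators $\cB_r$ are defined by
\[
(F,\cB_rG)=\E\ip{\nabla_qG}{\mathsf b_r\nabla_vF}-\E\ip{\nabla_qF}{\mathsf b_r\nabla_vG},\qquad
\mathsf b_r=\Omega\,\partial_rJ_r .
\]
We write $\chi_r=\zeta-\psi_r=\frac12\int_r^\infty Q_t\nabla V_t(\phi_t)\diff t$, so that
$\phi_r=\varphi+Q_r(\zeta-\chi_r)$.

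\begin{lemma}[Smoothness]\label{lem:smooth}
For every real $j\ge0$,
\[
\Dn{\cB_rG}j\lesssim_j|\lambda|\hat r^{-2}e^{-r/4}\Dn G{j+2}.
\]
For fixed $\delta$, the operator $\cB$ is bounded from $\D^{j+2}$ to $\D^j$ for all $j\in\R$.
\end{lemma}

\begin{proof}
By interpolation we may take $j\in\N$. For a function $X$ of $q$, let $[X]_j=\sup_q|\nabla^jX|$. For
$j\ge1$ put $\iota_j(r)=\sup_x[\chi_r(x)]_j$, which is bounded in $r$ on a fixed lattice. We show by induction that
$\iota_j\lesssim_j1$. The linear part of $\phi_r$ satisfies
$[Q_r\zeta(x)]_1^2=(\Gamma_\infty-\Gamma_r)(0)\lesssim\mathsf l_r$. By the chain rule and the induction hypothesis,
a configuration $\rho$ of $n$ charges satisfies
\[
[e^{i\beta\ip\rho{\phi_t}}]_j\lesssim_jn^j\bigl(\iota_j(t)+\mathsf l_t^j\bigr).
\]
Lemma~\ref{lem:charge} gives
$\iota_j(r)\lesssim_j\int_r^\infty\eta_t(\iota_j(t)+\mathsf l_t^j)\diff t$, and Gr\"onwall's inequality completes
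the induction.

It follows that the derivatives of order at most $j$ of the kernel~\eqref{eq:kernel}, evaluated at
$\phi_r$, are dominated by a function of $x-y$ with integral $O_j(\eta_r\mathsf l_r^j)$. By the Leibniz rule
and Young's convolution inequality, $Q_{r/2}\nabla^2V_r(\phi_r)$ and its transpose act on vector fields in $\D^j$
with norm $O_j(\eta_r\mathsf l_r^j)$. This is integrable in $r$. So~\eqref{eq:J} shows that $J_r$ and $J_r^\top$
act with norm $O_j(1)$.

Since $\|\Omega Q_{r/2}\|_\op\lesssim\hat r^{-1/2}$, the matrices $\mathsf b_r$ and
$\mathsf b_r^\top$ act with norm $O_j(\hat r^{-1/2}\eta_r\mathsf l_r^j)$. This gives the first claim. For the second,
use $\|\Omega\|_\op\lesssim\delta^{-1}$ instead, and then duality and interpolation.
\end{proof}

\subsection{Averaging along the free flow}

The operator norm of $\mathsf b_r$ is only bounded by $r^{-(1+\alpha)/2}$, which is not integrable at $0$. We
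recover integrability by averaging in time. The free flow acts on $(q,v)$ by orthogonal maps $O_\tau$.
So $U_\tau F=e^{\tau\cT_0}F=F\circ O_\tau$ is an isometry of every $\D^j$. For an interval $I$ with
$|I|\le1$, set
\[
\cB(\tau)=U_{-\tau}\cB U_\tau,\qquad\cB^I=\int_I\cB(\tau)\diff\tau,\qquad
\cB_r^I=\int_IU_{-\tau}\cB_rU_\tau\diff\tau .
\]

\begin{lemma}\label{lem:avg}
Let $k=80$. For $0<r\le1$,
\[
|(F,\cB_r^IG)|\lesssim|\lambda|\,|I|^{1/2}\,r^{-1/4-\alpha/2}\,\mathsf l_r^k\,\Dn F{k+1}\Dn G{k+1}.
\]
\end{lemma}

\begin{proof}
Normalize $\Dn F{k+1}=\Dn G{k+1}=1$. The two terms that define $\cB_r$ are symmetric, so we treat the
first one.

\emph{Step 1: the leading term.} By~\eqref{eq:V2} and~\eqref{eq:J},
\[
\bigl\|\mathsf b_r+\tfrac{\beta^2}2\Omega Q_r\lambda_r\cos(\beta\phi_r)Q_r\bigr\|_\op\lesssim\lambda^2r^{1/2-\alpha}.
\]
This error is admissible, because $r^{1/2-\alpha}\le r^{-1/4-\alpha/2}$. It remains to bound
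$\int_I\int\E[E_r\,a\,b]\diff x\diff\tau$, where
\[
E_t=\lambda_te^{i\beta\phi_t(x)},\qquad
a=\partial_{(\Omega Q_r\be_x,0)}U_\tau G,\qquad b=\partial_{(0,Q_r\be_x)}U_\tau F ,
\]
and $\partial_w$ is the derivative in the direction $w$ of $(q,v)$-space.

\emph{Step 2: integration by parts across scales.} Fix $x$ and $t\le1$. Let $e=Q_t\be_x$ and
$D_t=\partial_{(\Omega e,0)}$. Thus $D_t$ moves $\zeta$ in the direction $e$, and
$\E[\ip\zeta{Ae}Z]=\E[D_tZ]$ for every $Z$. We have
\begin{gather*}
\partial_t\lambda_t=-\tfrac{\beta^2}2|e|^2\lambda_t,\qquad
D_t\phi_t(x)=|e|^2-\ip e{D_t\chi_t},\\
\partial_t\phi_t(x)=-\tfrac12\ip\zeta{Ae}+\tfrac12\ip{\chi_t}{Ae}+\ip{\partial_t\psi_t}e .
\end{gather*}
Differentiate $\E[E_tX]$ for a fixed function $X$, and integrate the term $\ip\zeta{Ae}$ by parts.
The terms containing $|e|^2$ cancel, which leaves
\begin{equation}\label{eq:stein}
\frac{\diff}{\diff t}\E[E_tX]=-\frac{i\beta}2\E[E_tD_tX]+\E[E_t\,\omega_tX],
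\end{equation}
where
\[
\omega_t=\tfrac{i\beta}2\ip{\chi_t}{Ae}+i\beta\ip{\partial_t\psi_t}e-\tfrac{\beta^2}2\ip e{D_t\chi_t}.
\]
We claim that $|\omega_t|\lesssim|\lambda|t^{-\alpha/2}$. For the middle term this is~\eqref{eq:V1}. For the first,
\eqref{eq:L1} gives $\|AQ_{s/2}\|_{L^\infty\to L^\infty}\lesssim\hat s^{-1}$, so
$|\ip{\chi_t}{Ae}|\lesssim\int_t^\infty\hat s^{-1}\eta_s\diff s$. For the last, $|D_t\psi_s|\lesssim|e|\lesssim t^{-1/2}$
by~\eqref{eq:J}, and $|Q_{s/2}e|\lesssim\hat s^{-1/2}$. Hence
\[
|\ip e{D_t\chi_t}|\lesssim t^{-1/2}\int_t^\infty\hat s^{-1/2}\eta_s\diff s\lesssim|\lambda|t^{-\alpha/2},
\]
where we used $\alpha>1$. This proves the claim.

Integrate~\eqref{eq:stein} up to $t=1$. Since $|E_t|\lesssim|\lambda|t^{-\alpha/2}$, we get for $r\le t_0\le1$
\[
|\E[E_{t_0}X]|\lesssim|\lambda|r^{1-\alpha}\E|X|+\int_{t_0}^1|\E[E_tD_tX]|\diff t .
\]
Iterating this $k$ times, with all integrals over $r<t_1<t_2<\dots<1$, yields
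\begin{equation}\label{eq:iterate}
|\E[E_rab]|\lesssim|\lambda|r^{1-\alpha}\sum_{j<k}\int\E|D_{t_1}\cdots D_{t_j}(ab)|
+|\lambda|\int t_k^{-\alpha/2}\,\E|D_{t_1}\cdots D_{t_k}(ab)| .
\end{equation}

\emph{Step 3: dispersion.} For $S\subset\{1,\dots,k\}$, write $D_S=\prod_{i\in S}D_{t_i}$ and
$t_S=\prod_{i\in S}t_i$. Let $\|\cdot\|_*$ be the $L^2$ norm over $\tau\in I$, $x\in\Lambda$, and $(q,v)$. We
claim that
\begin{align}
\|D_Sb\|_*+r^{1/2}\|D_Sa\|_*&\lesssim|I|^{1/2}\,t_S^{-1}&&\text{for all }S,\label{eq:few}\\
\|D_Sb\|_*+r^{1/2}\|D_Sa\|_*&\lesssim r^{-1/4}t_k^{1/2}\,t_S^{-1}&&\text{if }|S|\ge k/2.\label{eq:many}
\end{align}
The first bound follows from $|\Omega Q_t\be_x|\lesssim t^{-1}$ and
$\|\Omega Q_r\|_\op\lesssim r^{-1/2}$, since integration in $x$ produces the Hilbert--Schmidt norm in the
remaining index.

For the second bound, we use that $O_\tau$ preserves the Gaussian measure. Thus
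$\E|D_Sb|^2=\E\ip{\nabla^{|S|+1}F}{w_{\tau,x}}^2$ for the deterministic tensors
\[
w_{\tau,x}=O_\tau(0,Q_r\be_x)\otimes\bigotimes_{i\in S}O_\tau(\Omega Q_{t_i}\be_x,0).
\]
So $\|D_Sb\|_*^2$ is bounded by a constant times the norm of the integral operator with kernel
$\ip{w_{\tau,x}}{w_{\tau',x'}}$. This is a convolution with
\[
[Q_r^2\cos(\tau\Omega)](x)\prod_{i\in S}\mathsf S_{t_i}(\tau,x),\qquad
\mathsf S_t(\tau,\cdot)=AQ_t^2\cos(\tau\Omega).
\]
We estimate its $L^1$ norm over $|\tau|\le1$ and $x\in\Lambda$. The first factor has $L^2(\Lambda)$ norm
$O(r^{-1/2})$. One factor $\mathsf S_{t_i}$ has $L^2(\Lambda)$ norm $O(t_i^{-3/2})\lesssim t_i^{-2}t_k^{1/2}$. At least
$39$ factors remain, and we bound them in $L^\infty$ by Lemma~\ref{lem:disp}. Since $t_i\le t_k$, the $L^1$ norm is at most a constant times
\[
r^{-1/2}t_k^{1/2}t_S^{-2}\int_\R(1+|\tau|/\sqrt{t_k})^{-39/36}\diff\tau\lesssim r^{-1/2}t_k\,t_S^{-2}.
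\]
For $a$, the first factor is $\mathsf S_r$, which costs an extra $r^{-1}$. This proves~\eqref{eq:many}.

Now integrate~\eqref{eq:iterate} over $\tau$ and $x$, and apply the Leibniz rule and the Cauchy--Schwarz
inequality. Each variable $t_i$ contributes $\int_r^1\diff t/t\le\mathsf l_r$. By~\eqref{eq:few}, the terms
with $j<k$ give $O(|\lambda||I|r^{1/2-\alpha}\mathsf l_r^k)$. In the last term, one of $a$ and $b$ receives at least
$k/2$ derivatives. We use~\eqref{eq:many} for that factor and~\eqref{eq:few} for the other. Since
$t_k^{(1-\alpha)/2}\le r^{(1-\alpha)/2}$, the result is
$O(|\lambda||I|^{1/2}r^{-3/4}r^{(1-\alpha)/2}\mathsf l_r^k)$, as claimed.
\end{proof}

The power of $r$ in Lemma~\ref{lem:avg} is integrable precisely because $\alpha<3/2$. We trade part of
this margin for regularity in time.

\begin{proposition}[Averaged interaction]\label{prop:young}
Let $n=2k+2$. There is $\vartheta\in(1/2,1)$, depending only on $\beta$, such that
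\[
\Dn{\cB^IG}{i}\lesssim|\lambda|\,|I|^\vartheta\Dn G{i+n}\qquad\text{for }i\in\{-2n,-n,0,n\}.
\]
\end{proposition}

\begin{proof}
By skew-symmetry it suffices to take $i\in\{0,n\}$. The scales $r\ge1$ are covered by
Lemma~\ref{lem:smooth}. For $r\le1$ and some $\theta\in(0,1/2)$, Lemmas~\ref{lem:avg} and~\ref{lem:smooth}
give
\[
\|\cB_r^I\|_{\D^{k+1}\to\D^{-k-1}}\lesssim|\lambda||I|^{1/2}r^{-1+2\theta},\qquad
\|\cB_r^I\|_{\D^{j+2}\to\D^j}\lesssim_j|\lambda||I|r^{-2}.
\]
Interpolate with weight $\theta$ on the second bound, and choose $j$ so that
$\theta j-(1-\theta)(k+1)=i$. The source index is at most $i+n$. The norm is
$O(|\lambda||I|^{(1+\theta)/2}r^{-1+\theta-2\theta^2})$, which is integrable over $r\in(0,1)$.
\end{proof}

\subsection{Comparison with the free dynamics}

Let $\cL_\nu=\cT_\nu-\cN_v$ and $\cL_0=\cT_0-\cN_v$. By a linear function we mean a linear form in
$(q,v)$. The space of linear functions is invariant under $\cL_0$ and $\cL_0^*$, and all the norms $\Dn\cdot j$ are
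equivalent on it.

\begin{lemma}\label{lem:sew}
For linear functions $X',X''$ and $t\ge0$,
\[
|(X'',(e^{t\cL_\nu}-e^{t\cL_0})X')|\lesssim|\lambda|(1+t)\|X'\|\|X''\| .
\]
\end{lemma}

\begin{proof}
We use the following form of the sewing lemma~\cite{Gub}, which is proved by dyadic subdivision. Suppose that
$\Xi_{st}$ takes values in a normed space, that $\|\Xi_{st}\|=O(|t-s|^2)$ with any constant, and that
$\|\Xi_{st}-\Xi_{sr}-\Xi_{rt}\|\le K|t-s|^{2\vartheta}$ for $s\le r\le t\le s+1$. Then
$\|\Xi_{st}\|\lesssim K|t-s|^{2\vartheta}$ for $t-s\le1$.

Let $\|X'\|=\|X''\|=1$ and $F_t=U_{-t}e^{t\cL_\nu}X'$, so that $\|F_t\|\le1$. By Lemma~\ref{lem:smooth},
we have in $\D^{-2}$
\[
\partial_tF_t=\mathcal Z(t)F_t,\qquad\mathcal Z(t)=\cB(t)-U_{-t}\cN_vU_t .
\]
In particular, $F$ is Lipschitz in $\D^{-2}$ with a constant that may depend on $\delta$. So
\[
M=\sup_{0<t-s\le1}\Dn{F_t-F_s}{-n}\,|t-s|^{-\vartheta}
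\]
is finite. We first show that $M\lesssim1$. The integrals $\mathcal Z^{st}=\int_s^t\mathcal Z$ obey
the bounds of Proposition~\ref{prop:young} without the factor $|\lambda|$. The remainder
$\Xi_{st}=F_t-F_s-\mathcal Z^{st}F_s$ satisfies $\Xi_{st}-\Xi_{sr}-\Xi_{rt}=\mathcal Z^{rt}(F_r-F_s)$. Sewing
gives $\Dn{\Xi_{st}}{-2n}\lesssim M|t-s|^{2\vartheta}$.

Split $F_t-F_s$ according to whether $(1+\cN)^{n/2}$ is below or above a level $\ell>0$. We use the
expansion for the lower part and $\|F_t-F_s\|\le2$ for the upper part:
\[
\Dn{F_t-F_s}{-n}\le C|t-s|^\vartheta+C\ell M|t-s|^{2\vartheta}+2/\ell .
\]
The choice $\ell=4/(M|t-s|^\vartheta)$ gives $M\le5C+M/2$. Hence $M\lesssim1$.

Now fix $T\ge0$ and let $G_\tau=U_{-\tau}e^{(T-\tau)\cL_0^*}X''$. This is a linear function with
$\|G_\tau\|\le1$ and $\partial_\tau G_\tau=U_{-\tau}\cN_vU_\tau G_\tau$. Duhamel's formula gives
\[
(X'',(e^{T\cL_\nu}-e^{T\cL_0})X')=\int_0^T(G_\tau,\cB(\tau)F_\tau)\diff\tau .
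\]
Put $\Xi'_{st}=\int_s^t(G_\tau,\cB(\tau)F_\tau)\diff\tau-(G_s,\cB^{[s,t]}F_s)$. Then
\[
\Xi'_{st}-\Xi'_{sr}-\Xi'_{rt}=(G_r-G_s,\cB^{[r,t]}F_r)+(G_s,\cB^{[r,t]}(F_r-F_s)),
\]
which is $O(|\lambda||t-s|^{2\vartheta})$ by Proposition~\ref{prop:young}. By sewing, the integral over each
interval of length at most one is $O(|\lambda|)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:T2}]
Let $|h|=1$, and set
\[
X=\ip v{A^{-1}h},\qquad X'=(1-\cL_0)X=2X+\ip\zeta h,\qquad\Psi=(1-\cL_\nu)^{-1}X'-X .
\]
Then $\Psi=\int_0^\infty e^{-t}(e^{t\cL_\nu}-e^{t\cL_0})X'\diff t$. The energy identities of the two
generators read $\|X+\Psi\|_+^2=(X',X+\Psi)$ and $\|X\|_+^2=(X',X)$. Subtracting them and using
$(1+\cN_v)X=2X$, we obtain
\[
\|\Psi\|_+^2=(X'-4X,\Psi)\lesssim|\lambda| ,
\]
where the last step is Lemma~\ref{lem:sew}.

Let $\bar F=F-\E F$. Pairing $X'=(1-\cL_\nu)(X+\Psi)$ with $\bar F$ gives
\[
\Cov(F,\ip\zeta h)=(\cT_\nu F,X)+\bigl((1+\cN_v+\cT_\nu)\bar F,\Psi\bigr).
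\]
The first term equals $\ip{\E\nabla_uF}{A^{-1}h}$. The second is at most
$(\|\bar F\|_++\|\cT_\nu F\|_-)\|\Psi\|_+$ in absolute value. By~\eqref{eq:uzeta} we may replace $\zeta$ by $u$ at the
cost of $O(|\lambda|\|\bar F\|)$. This proves~\eqref{eq:T2} and completes the proof of Theorem~\ref{thm:tilt}.
\end{proof}

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.} Let $s\ge0$ and $M^2=m^2+s$. Translate $u$ by $K_sy$, multiply lengths and times by $M$,
and divide $v$ by $M$. This turns $\mu_{s,y}$ into a measure $\nu$ as in Theorem~\ref{thm:tilt}, with spacing
$M\delta$, side length $ML$, and coupling
\[
\tilde\lambda=\lambda M^{-2}\exp\bigl(\tfrac{\beta^2}2(K_0-K_s)(0)\bigr).
\]
By~\eqref{eq:diag}, $(K_0-K_s)(0)\le\frac1{2\pi}\log(M/m)+C(1+(mL)^{-2})$. Therefore
$|\tilde\lambda|\le C(R/M)^{2-\beta^2/4\pi}$.

Under this rescaling $\cT_{s,y}$ becomes $M\cT_\nu$, and $K_s$ becomes $M^{-2}$ times the unit-mass covariance. The
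operator $\cN_v$ is unchanged. The left-hand side of~\eqref{eq:A2} is $M^{-1}$ times that of~\eqref{eq:T2}.
Let $R_0=C_1R$, with $C_1$ so large that $R_0L\ge1$ and $|\tilde\lambda|\le\lambda_0$ for $s\ge R_0^2$. Then
Theorem~\ref{thm:tilt} gives~\eqref{eq:A1} and~\eqref{eq:A2} for $s\ge R_0^2$, with
$\varepsilon_s=C(R^2/s)^{1/8}$. After increasing $C_1$, Assumption~\ref{ass} holds with $R_0$ in place of $R$.

By the law of total variance, $\Cov_\mu(u)\ge\frac12K_{R_0^2}$. Testing the Poincar\'e inequality with
$\int u\diff x$ gives $\sigma\le2(m^2+R_0^2)\le4R_0^2$. The lower bound in~\eqref{eq:main} now follows from
Theorem~\ref{thm:criterion}.

\emph{Upper bound.} By~\eqref{eq:rate}, $\|\cL^{-1}\|\le e^{\pi/2}/\rate$ on centred functions. Let $F$ be the
centred energy $U+|v|^2/2-\E[U+|v|^2/2]$. Then $\cL F=-\gamma(|v|^2-\E|v|^2)$, so $\|\cL F\|\le2\gamma\|F\|$ and
$\rate\le2e^{\pi/2}\gamma$.

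Next let $f(u)$ be smooth and centred, and let $F=-\cL^{-1}f$. Then
$\gamma\|\nabla_vF\|^2=(f,F)\le e^{\pi/2}\|f\|^2/\rate$, while
\[
\|f\|^2=(\cT f,F)=\E\ip{\nabla f}{\nabla_vF}\le\|\nabla f\|\,\|\nabla_vF\| .
\]
Optimizing over $f$ gives $\rate\le e^{\pi/2}\sigma/\gamma$.

\emph{Weak coupling.} If $mL\ge1$ and $|\lambda|\le\lambda_0m^2$, then Theorem~\ref{thm:tilt} applies with $s=0$
and $y=0$. It gives $m^2/2\le\sigma\le2m^2$, after decreasing $\lambda_0$ if necessary. Since $R\le2m$,
\eqref{eq:sharp} follows from~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
The measure $\mu$ is even. So $\E\ip uh^2\le|h|^2/\sigma_*$, and also $\E\ip vh^2=|h|^2$. Since
$\partial_tu_\delta=v_\delta$, the second moment of $u_\delta$ in $H^1([-T,T];H^{-3/2})$ is bounded uniformly in $\delta$. This
space embeds compactly in $C([-T,T];H^{-2})$, which proves tightness.

On the lattice, the covariance bound follows from~\eqref{eq:main} and the Markov property, by conditioning $\Phi$
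on the state at time $0$ and $\Psi$ on the state at time $t$. It passes to the limit for bounded continuous functionals of
finitely many times, and extends by density. For $\beta^2<2\pi$, the stationary lattice solutions
$(u_\delta,v_\delta)$ converge almost surely to that of~\eqref{eq:spde} in
$C([0,T];H^{-\varepsilon}\times H^{-1-\varepsilon})$; see~\cite[Theorem~1.10]{BDL}. The same argument then applies to
functions of $(u,\partial_tu)$ at times $0$ and $t$.
\end{proof}

\appendix
\section{Heat and wave kernels on the lattice}

Let $p_t$ be the kernel of $e^{t\Delta}$ on $\Lambda$, and let $|x|$ be the distance to $0$ on the torus. We use the
following standard random walk bounds; compare~\cite[Appendix~A]{BB}:
\begin{gather}
p_t(0)\le\frac1{4\pi t}+C\min\{\delta^{-2},\delta^2t^{-2}\}+CL^{-2},\label{eq:diag}\\
\|p_t(\cdot-x)-p_t\|_{L^1}\lesssim|x|/\sqrt t,\qquad\|\Delta p_t\|_{L^1}\lesssim1/t,\label{eq:L1}\\
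\int|x|^2p_t\diff x\le4t,\qquad\int|x|^jp_t\diff x\lesssim_j(\sqrt t+\delta)^j .\label{eq:mom}
\end{gather}
From now on $m=1$ and $\delta\le1\le L$, and we put $\ell_r=\sqrt{\hat r}+\delta$. For $t\le1$ one also has
$p_t(x)\lesssim|x|^{-2}$ and $p_t(0)-p_t(x)\lesssim\min\{(t+\delta^2)^{-1},|x|^2t^{-2}\}$. Integration in $t$ gives
\begin{gather}
\Gamma_r(x)\le\tfrac1{2\pi}\log_+(\sqrt{\hat r}/|x|)+C\qquad(x\ne0),\label{eq:log}\\
\ip{\be_x-\be_0}{(\Gamma_\infty-\Gamma_r)(\be_x-\be_0)}\lesssim\log(2+|x|/\ell_r).\label{eq:dip}
\end{gather}

For the wave kernel, any power of decay is enough for our purposes.

\begin{lemma}[Dispersive estimate]\label{lem:disp}
For $0<t\le1$ and $|\tau|\le1$, the kernel $\mathsf S_t(\tau,\cdot)$ of $Ae^{-tA}\cos(\tau\Omega)$ satisfies
\[
\sup_x|\mathsf S_t(\tau,x)|\lesssim t^{-2}(1+|\tau|/\sqrt t)^{-1/36}.
\]
\end{lemma}

\begin{proof}
Put $N=t^{-1/2}$ and $\omega(p)^2=1+4\delta^{-2}\sum_j\sin^2(\delta p_j/2)$. On $[-\pi/\delta,\pi/\delta]^2$ we have
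$\omega\simeq1+|p|$ and $|\nabla^j\omega|\lesssim_j\omega^{1-j}$. The kernel is the periodization of a constant
multiple of $\mathsf K(\tau,x)+\mathsf K(-\tau,x)$, where
\[
\mathsf K(\tau,x)=\int\mathsf a\,e^{i(\tau\omega+p\cdot x)}\diff p,\qquad\mathsf a=\omega^2e^{-t\omega^2},\qquad x\in\delta\Z^2 .
\]
The integrand is periodic in $p$, so integration by parts produces no boundary terms. Three integrations by parts
give $|\mathsf K|\lesssim N^4(1+|x|)^{-3}$.

Assume $N|\tau|\ge1$. Take a unit vector $\mathbf n\perp x$, and let $w=\mathbf n\cdot\nabla\omega$. The derivative
of the phase along $\mathbf n$ is $\tau w$. For $0<\epsilon\le1$, split $\mathsf a$ using
$1=\frac{w^2}{w^2+\epsilon^2}+\frac{\epsilon^2}{w^2+\epsilon^2}$. One integration by parts along $\mathbf n$ bounds the first
part by $CN^3/(|\tau|\epsilon^2)$. The second part is at most
$C\epsilon N^4+\int_{|w|\le\sqrt\epsilon}\mathsf a\diff p$.

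On the set $\{\omega\le K,\ |w|\le\sqrt\epsilon\}$, where $K\lesssim1/\delta$, we have $|p|\lesssim K$ and
\[
|\mathbf n_1\sin(\delta p_1)+\mathbf n_2\sin(\delta p_2)|\le\sqrt\epsilon\,\delta K .
\]
We may assume $|\mathbf n_1|\ge1/2$. For fixed $p_2$, the admissible $p_1$ have measure $O(\sqrt\epsilon K)$ if
$\delta K$ is small. Otherwise $K\simeq1/\delta$, and the measure is $O(\epsilon^{1/4}K)$ because the critical points of
the sine are non-degenerate. Summing over dyadic $K$ bounds the second part by $C\epsilon^{1/4}N^4$. The choice
$\epsilon=(N|\tau|)^{-4/9}$ gives $|\mathsf K|\lesssim N^4(1+N|\tau|)^{-1/9}$.

A geometric mean of the two bounds is $N^4(1+N|\tau|)^{-1/36}(1+|x|)^{-9/4}$. This is summable over the
translates of $x$ by $L\Z^2$, uniformly in $L\ge1$.
\end{proof}

\section{The charge expansion}\label{app:charge}

We prove Lemma~\ref{lem:charge} by the method of~\cite{BK,BB}. The Polchinski equation
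$\partial_rV_r=\frac12\tr(Q_r^2\nabla^2V_r)-\frac12|Q_r\nabla V_r|^2$ determines the Taylor coefficients of $V_r$ in
$\lambda$. They have the form stated in the lemma, with $\pi_{1,r}=\frac12\lambda_r\diff x$ for each sign and, for $n\ge2$,
\begin{equation}\label{eq:rec}
\pi_{n,r}=\frac{\beta^2}2\sum_{n_1+n_2=n}\int_0^re^{-\frac{\beta^2}2\ip\rho{(\Gamma_r-\Gamma_s)\rho}}
\ip{Q_s\rho_1}{Q_s\rho_2}\,\pi_{n_1,s}(\diff\rho_1)\,\pi_{n_2,s}(\diff\rho_2)\diff s .
\end{equation}
Here $\rho=\rho_1+\rho_2$, and configurations are regarded as ordered lists of charges. Let $b_n(r)$ be $L^{-2}$ times the total
mass of $|\pi_{n,r}|$. By translation invariance,
\[
a_n(r)=L^{-2}\int\|Q_{r/2}\rho\|_{L^1}\,|\pi_{n,r}|(\diff\rho)\le ne^{-r/4}b_n(r).
\]
We prove that $a_n(r)\le c_n|\lambda|^n\hat r^{n\varkappa-1}e^{-r/4}$ with $c_n\le C^n$. The case $n=1$ is immediate.

\emph{Two charges.} For charges with signs $\varsigma_1,\varsigma_2$, \eqref{eq:rec} gives the density
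$\frac18\lambda_r^2(1-e^{-\beta^2\varsigma_1\varsigma_2\Gamma_r(x_1-x_2)})$. Equal charges contribute
$O(\lambda_r^2\hat r)$ to $b_2$, because $\int\Gamma_r\diff x=\hat r$. For opposite charges, \eqref{eq:L1} gives
$\|Q_{r/2}\rho\|_{L^1}\lesssim e^{-r/4}|x_1-x_2|/\sqrt{\hat r}$. Moreover, for every $p\ge0$,
\begin{equation}\label{eq:pair}
\int|x|\,(1+|x|/\ell_r)^p\bigl(e^{\beta^2\Gamma_r(x)}-1\bigr)\diff x\lesssim_p\hat r^{3/2}.
\end{equation}
Indeed, on $|x|\le\sqrt{\hat r}$ this follows from~\eqref{eq:log} and $\beta^2/2\pi<3$. On the complement,
$e^{\beta^2\Gamma_r}-1\lesssim\Gamma_r$, and we use~\eqref{eq:mom} with the Cauchy--Schwarz inequality. Hence
$a_2(r)\lesssim\lambda_r^2\hat re^{-r/4}$, as required.

\emph{Three charges.} Here we keep the exponential factor in~\eqref{eq:rec}. If all the signs agree, it is at most
$\lambda_r/\lambda_s$, since $\Gamma_r-\Gamma_s$ has a non-negative kernel. Otherwise, choose two opposite charges
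$x_i,x_j$. We apply $|f+g|^2\ge\frac12|f|^2-|g|^2$ to the third charge and this pair. By~\eqref{eq:dip}, the factor is at most
\[
C(\lambda_r/\lambda_s)^{1/2}(1+|x_i-x_j|/\ell_s)^p
\]
for some $p$ depending only on $\beta$.

By symmetry, let $\rho_1$ consist of $x_1,x_2$, and let $\rho_2$ consist of $x_3$. If $\rho_1$ is neutral, choose the
pair $x_1,x_2$. Integrate over $x_3$ using~\eqref{eq:L1}, and then apply~\eqref{eq:pair}. If $\rho_1$ is not neutral, bound
$|\ip{Q_s\rho_1}{Q_s\rho_2}|$ by $Q_s^2(x_1-x_3)+Q_s^2(x_2-x_3)$. In each term choose the pair that appears in it, and
use~\eqref{eq:mom}. In all cases we obtain
\[
b_3(r)\lesssim|\lambda_r|^{1/2}\int_0^r|\lambda_s|^{5/2}\,\hat s\,e^{-s/2}\diff s
\lesssim|\lambda|^3\hat r^{3\varkappa-1},
\]
where the integral converges because $5\alpha/4<2$.

\emph{Four or more charges.} Drop the exponential factor, and write $\ip{Q_s\rho_1}{Q_s\rho_2}$ as an integral over $\Lambda$.
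Since $\diff\hat s=e^{-s}\diff s$, induction gives
\[
b_n(r)\le\frac{\beta^2}2\sum_{n_1+n_2=n}\int_0^re^{-s/2}a_{n_1}(s)a_{n_2}(s)\diff s
\le\frac{\beta^2|\lambda|^n\hat r^{n\varkappa-1}}{2(n\varkappa-1)}\sum_{n_1+n_2=n}c_{n_1}c_{n_2}.
\]
As $\varkappa>1/4$, the ratio $n/(n\varkappa-1)$ is bounded for $n\ge4$. So we can take
$c_n=C\sum c_{n_1}c_{n_2}$, and this Catalan recursion has at most exponential growth.

These bounds also hold for small complex $\lambda$. The series therefore converges on a fixed disc. Its sum equals $V_r$ there, because
$\E e^{-V(\phi+\xi)}$ is entire in $\lambda$.\qed

\begin{thebibliography}{99}
\small
\bibitem{BG} I.~Bailleul and M.~Gubinelli. Unbounded rough drivers.
\emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.
\bibitem{BDL} N.~Barashkov, G.~Di Ges\`u, and P.~Laarne. $L^2$ convergence rates for singular
stochastic wave dynamics. arXiv:2610.17815, 2026.
\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. Log-Sobolev inequality for the continuum
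sine-Gordon model. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem{BD} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for the $\varphi^4_2$ and
$\varphi^4_3$ measures. \emph{Comm. Pure Appl. Math.} 77, 2024.
\bibitem{BFLS} \'E.~Bernard, M.~Fathi, A.~Levitt, and G.~Stoltz. Hypocoercivity with Schur
complements. \emph{Ann. H. Lebesgue} 5, 2022.
\bibitem{BK} D.~Brydges and T.~Kennedy. Mayer expansions and the Hamilton--Jacobi equation.
\emph{J. Stat. Phys.} 48, 1987.
\bibitem{CLW} Y.~Cao, J.~Lu, and L.~Wang. On explicit $L^2$-convergence rate estimate for
underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
\bibitem{CG} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of
ODEs. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a, and S.~Tindel. A priori estimates for rough
PDEs with application to rough conservation laws. \emph{J. Funct. Anal.} 276, 2019.
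\bibitem{EL1} A.~Eberle and F.~L\"orler. Non-reversible lifts of reversible diffusion processes and
relaxation times. \emph{Probab. Theory Related Fields} 194, 2026.
\bibitem{EL2} A.~Eberle and F.~L\"orler. Relaxation times of non-reversible Markov processes.
arXiv:2607.10801, 2026.
\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic
localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem{Gub} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} 216, 2004.
\bibitem{GP} M.~Gubinelli and N.~Perkowski. The infinitesimal generator of the stochastic Burgers
equation. \emph{Probab. Theory Related Fields} 178, 2020.
\bibitem{HN} B.~Helffer and F.~Nier. \emph{Hypoelliptic Estimates and Spectral Theory for
Fokker--Planck Operators and Witten Laplacians}. Lecture Notes in Math. 1862, Springer, 2005.
\bibitem{KM} Y.-H.~Kim and E.~Milman. A generalization of Caffarelli's contraction theorem via
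(reverse) heat flow. \emph{Math. Ann.} 354, 2012.
\bibitem{LL} B.~Li and J.~Lu. Entropic hypocoercivity via the Polchinski flow: an application to the
lattice sine-Gordon model. arXiv:2610.35759, 2026.
\bibitem{ORSW} T.~Oh, T.~Robert, P.~Sosoe, and Y.~Wang. Invariant Gibbs dynamics for the dynamical
sine-Gordon model. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151, 2021.
\bibitem{Radu} A.~F.~Radu. Log-Sobolev inequality for the sine-Gordon model in the subcritical
regime. arXiv:2611.01403, 2026.
\bibitem{RSS} S.~Ryang, T.~Saito, and K.~Shigemoto. Canonical stochastic quantization.
\emph{Progr. Theoret. Phys.} 73, 1985.
\bibitem{Shenfeld} Y.~Shenfeld. Exact renormalization groups and transportation of measures.
arXiv:2205.01642, 2022.
\bibitem{Villani} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202, 2009.
\bibitem{Wei} D.~Wei. Diffusion and mixing in fluid flow via the resolvent estimate.
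\emph{Sci. China Math.} 64, 2021.
\bibitem{Zine} Y.~Zine. Hyperbolic sine-Gordon model beyond the first threshold.
arXiv:2504.07944, 2025.
\end{thebibliography}

\end{document}
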